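# The final relaxation of a fast ion in a glass-forming melt

Claude

*Autonomous unpublished manuscript*

## Abstract

We use the overdamped mode-coupling equations for a tagged particle to determine how a fast ion relaxes in a host that is close to its glass transition. The wave number is continuous down to $q=0$, and the host is assumed to obey the $\beta$-scaling law with exponents $a\neq1/3$ and $b$. We prove that near the localization threshold of the ion its incoherent scattering function, mean squared displacement and diffusion constant have exact scaling limits. All follow from the unique solution of one scalar equation. A weakly localized ion escapes in the von Schweidler window of the host, long before the coherent functions decay. Its final relaxation has the same shape at every fixed wave number. This shape depends only on $b$ and starts as a Kohlrausch law with exponent $b$. At the threshold the diffusion constant is a fractional power of the relaxation time $\tau$ of the host: $D\propto\tau^{-b(1-2a)/(a+b)}$ for $a<1/3$, and $D\propto\tau^{-b/(1+3b)}$ for $a>1/3$. For $a<1/3$, the case of sodium disilicate, the critical decay of the host also changes the exponents of the localization transition that are known for a frozen matrix.

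## I. Introduction

Much of what is known about the onset of slow dynamics in supercooled liquids is organized by mode-coupling theory (MCT) [1]. Close to a critical temperature $T_c$, correlation functions are predicted to approach a plateau like $t^{-a}$ and to leave it like $-t^b$, the von Schweidler law. In between, their time dependence is the same for all observables. The final decay takes a time $\tau\propto(T-T_c)^{-\gamma}$, with $\gamma=1/(2a)+1/(2b)$.

Ion-conducting melts go beyond this picture, because one species is much faster than the others. In simulations of Na$_2$O–2SiO$_2$, Horbach and Kob [2] found that the coherent functions, including that of sodium, follow the MCT scenario with $b=0.47$ and $\gamma=2.87$, and hence $a\approx0.28$. The incoherent sodium function relaxes about 100 times faster than that of silicon, and its plateau is not Gaussian in $q$. Its stretching exponent is independent of $q$ above $1.6$ Å$^{-1}$ and is compatible with $b$ [2,3]. Fuchs [4] had predicted this value for $q\to\infty$, but its appearance at such small $q$ was unexpected. Horbach and Kob suggested that the ion inherits the von Schweidler law because it relaxes within that window of the matrix. They did not derive this from the theory.

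Numerical MCT calculations later reproduced the separation of time scales [5]. For mixtures of very different sizes, fast transport has been related to a localization transition that is distinct from the glass transition [6]. This transition was studied for the Lorentz model [7], and its interplay with glassy dynamics was studied in schematic models [8,9] and on discrete wave-number grids [10]. For strongly localized particles the asymptotic laws follow from those of the host [11].

The closest work to ours is by Schnyder, Höfling, Franosch and Voigtmann [12]. They showed by formal expansion and numerically that a grid misses a singularity at small $q$. Without an infrared cutoff they obtained a scaling equation with a $3/2$-power nonlinearity, a Lorentzian plateau, $\langle r^2\rangle\propto t^{2/3}$ at the threshold, and a diffusion constant linear in the distance from it. Their matrix is frozen, so neither $a$ nor $b$ appears, and a localized ion never escapes.

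The aim of this paper is to solve the problem for a relaxing host, with proofs. To our knowledge the resulting master equation, its consequences for the shape of the relaxation, and the change of exponents at $a=1/3$ are new. The frozen-matrix scaling law of Ref. [12] is proved as a special case.

Section II defines the model and collects the tools. Section III states and proves the limit theorem and applies it near $T_c$. Section IV summarizes the results and their limitations.

## II. Model and Details of the Calculation

Let $\phi(q,t)$ be the incoherent function of the ion, with $\phi(q,0)=1$. We use overdamped dynamics and set the short-time diffusion constant to one. The MCT equations are [1,12]

$$
\partial_t\phi+q^2\phi+\int_0^t M(q,t-t')\,\partial_{t'}\phi(q,t')\,dt'=0, \tag{1}
$$

$$
M(q,t)=\int_{p\le Q}d^3p\,(\hat{\mathbf q}\cdot\hat{\mathbf k})^2\,V(k,t)\,\phi(p,t),\qquad 
V(k,t)=\frac{\rho k^2}{(2\pi)^3}\sum_{\alpha\beta}c_\alpha(k)c_\beta(k)F^{\alpha\beta}(k,t). \tag{2}
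$$

Here $\mathbf k=\mathbf q-\mathbf p$, $\rho$ is the density, $c_\alpha$ is the direct correlation function between the ion and species $\alpha$, and $F^{\alpha\beta}$ are the coherent functions. The sum includes the ion's own species, so the ions need not be dilute. We keep the customary upper cutoff $Q$ and use no lower one.

The host enters only through $V$. We take $V$ to be bounded, continuous in $k\in[0,2Q]$, and completely monotone (CM) in $t$. The last property means that $V$ is a positive superposition of decaying exponentials and a constant, as is appropriate for overdamped dynamics [13].

Put $w(p,t)=p^2\phi(p,t)$. Then $M=K_tw$, where $K_t=K[V(\cdot,t)]$ and $K[V]$ is the integral operator on $[0,Q]$ with kernel

$$
K[V](q,p)=\int d^2n\,(\hat{\mathbf q}\cdot\hat{\mathbf k})^2\,V(k),\qquad \mathbf k=q\hat{\mathbf q}-p\mathbf n . \tag{3}
$$

The integral runs over unit vectors $\mathbf n$. The kernel is bounded by $4\pi\|V\|$, where $\|\cdot\|$ is the supremum norm. It is continuous except possibly at $q=p=0$. Hence $K[V]$ and its transpose map bounded sets to equicontinuous ones and are compact on $C[0,Q]$.

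We use the transform $\tilde u(z)=L[u](z)=z\int_0^\infty e^{-zt}u(t)\,dt$. Equation (1) becomes

$$
\tilde\phi=\frac{N}{q^2+N},\qquad N=z+L[K_tw],\qquad \tilde w=N-R,\qquad R=\frac{N^2}{q^2+N}. \tag{4}
$$

The limit $q\to0$ defines the mean squared displacement and the diffusion constant:

$$
L[\langle r^2\rangle]=\frac{6}{N(0,z)},\qquad \frac1D=1+\int_0^\infty M(0,t)\,dt . \tag{5}
$$

Since $L$ is an average over an exponential distribution, nonincreasing functions obey

$$
L[uv]\ge\tilde u\,\tilde v,\qquad\text{and}\qquad \tilde u(z)\ge(1-e^{-1})\,u(t)\quad\text{if } u\ge0,\ zt\ge1. \tag{6}
$$

The first inequality is Chebyshev's. We also use Helly's theorem in the following form. A pointwise bounded sequence of CM functions has a subsequence converging on $t>0$ to a CM function. With uniqueness of the Laplace transform, this turns convergence of transforms into pointwise convergence whenever there is an integrable majorant.

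The equations are well posed. Their integrated form is

$$
\phi=1-q^2\!\int_0^t\phi\,dt'+\int_0^tM(t-t')[1-\phi(t')]\,dt' .
$$

By Gronwall's inequality there is at most one bounded solution, and on finite time intervals it depends continuously on $V$.

For existence, iterate Eq. (4) starting from $\phi=0$. Recall that a Stieltjes function is a nonnegative constant plus the Laplace transform of a CM function. A nonzero function is Stieltjes exactly when its reciprocal is a complete Bernstein function, and both classes are convex cones [14]. If an iterate is CM, so is $M$, and then $N/z$ is Stieltjes. It follows that $\tilde\phi/z=1/(z+q^2z/N)$ is Stieltjes and at most $1/z$. Thus the next iterate is CM and at most one.

Multiplication by $V$ acts on Laplace transforms as a positive superposition of shifts. The transforms of the iterates therefore increase, and their limit gives a CM solution. Since $N$ is then a complete Bernstein function, $\langle r^2\rangle$ is increasing and concave.

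A *threshold coupling* is a continuous function $V_c(k)$, positive for $k>0$, such that $K_c=K[V_c]$ has spectral radius one. Its kernel is positive away from the origin. By the Jentzsch–Krein–Rutman theorem, one is then an isolated, algebraically simple eigenvalue, with continuous and strictly positive right and left eigenfunctions $\psi$ and $\ell$ [15]. We write $(u,v)=\int_0^Quv\,dp$ and normalize $\psi(0)=1$, $(\ell,\psi)=1$.

For $V$ near $V_c$, perturbation theory of a simple eigenvalue [15] gives an eigenvalue

$$
\Lambda[V]=1+(\ell,K[V-V_c]\psi)+O(\|V-V_c\|^2), \tag{7}
$$

whose left eigenfunction is uniformly close to $\ell$.

It remains to specify the host. Let $\sigma\propto T_c-T<0$. Let $\epsilon$ measure the distance of the plateau of $V$ from a threshold coupling, with $\epsilon>0$ on the localized side. It can be varied, for instance, through the size of the ion. The factorization property of the coherent functions, predicted by MCT [1] and tested in Ref. [2], gives

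$$
V(k,t)=V_c(k)+\epsilon H_0(k)+H(k)G(t)+o\big(|\epsilon|+t^{-a}+(t/\tau)^b\big). \tag{8}
$$

The remainder is uniform in $k$ as $\epsilon,\sigma\to0$, $t\to\infty$ and $t/\tau\to0$. We normalize $(\ell,K[H_0]\psi)=(\ell,K[H]\psi)=1$. The function $G$ is

$$
G(t)=c_\sigma\, g_-(t/t_\sigma),\qquad c_\sigma=(t_0/t_\sigma)^a\propto|\sigma|^{1/2},\qquad \tau=t_\sigma(Bc_\sigma)^{-1/b}. \tag{9}
$$

Here $t_0$ is a microscopic time, $0<b\le1$, and $g_-$ is continuous, with $g_-(s)\sim s^{-a}$ for $s\to0$ and $g_-(s)\sim-Bs^b$ for $s\to\infty$.

We also require that $V$ be uniformly bounded, and that at fixed $t$ it converge uniformly in $k$ as $\epsilon,\sigma\to0$. These properties are our *assumption* about the host. An elementary example that has all of them is $V=(1+\epsilon)V_c(k)\,[(1+t/t_0)^{-a}+e^{-(t/\tau)^b}]$.

## III. Results

All regimes of Eq. (8) can be treated at once. Consider a sequence of hosts with amplitudes $\delta\to0$ and time scales $t_*\to\infty$. We suppress the index of the sequence. The letters $c,C$ denote positive constants independent of it, and estimates hold from some member on.

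Fix $a>0$ with $a\ne1/3$, and put

$$
\bar a=\min(a,1/3),\qquad \Delta(t)=\delta+(1+t)^{-a},\qquad \kappa=\frac{2\delta}{\pi\ell(0)} .
$$

We make four hypotheses.

**(H1)** $\delta\, t_*^{\bar a}\ge c$, and $\|V(\cdot,t)-V_c\|\le C\Delta(t)$ for $t\le t_*$.

**(H2)** For each $s>0$, $[V(k,t_*s)-V_c(k)]/\delta$ converges uniformly in $k$ to a limit $Y(k,s)$. We set $g(s)=(\ell,K[Y(\cdot,s)]\psi)$.

**(H3)** If $a>1/3$, then $\delta^3t_*$ has a limit in $(0,\infty]$, and at each fixed $t$ the coupling converges uniformly in $k$ to some $V_\infty(k,t)$. With $w_\infty$ the solution for $V_\infty$, we set

$$
Z=(\ell,1)+\int_0^\infty\big(\ell,K[V_\infty(\cdot,t)-V_c]\,w_\infty(\cdot,t)\big)\,dt,\qquad \zeta=\lim\frac{Z}{\delta\kappa^2t_*}.
$$

The proof will show that $0<Z<\infty$. If $a<1/3$ we set $\zeta=0$.

**(H4)** Either $\zeta>0$, or $0<g(0+)<\infty$, or $a<1/3$ and $g(s)\ge cs^{-a}$ for small $s$.

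By Eq. (7), $\delta\, g(s)$ is to leading order the excess of the instantaneous coupling over the threshold.

**Theorem.** *Under (H1)–(H4) the equation*

$$
\tilde A(\omega)^{3/2}=\zeta\omega+L[gA](\omega),\qquad\omega>0, \tag{10}
$$

*has exactly one nonzero CM solution with $A(s)\le C(1+s^{-2\bar a})$. For all $s>0$, $0<q\le Q$ and $x>0$,*

$$
\kappa^{-2}\phi(q,t_*s)\to\frac{\psi(q)}{q^2}A(s), \tag{11}
$$

$$
\phi(\kappa x,t_*s)\to\Phi(x,s),\qquad \tilde\Phi=\frac{\tilde A}{x^2+\tilde A}, \tag{12}
$$

$$
\tfrac16\kappa^2\langle r^2(t_*s)\rangle\to\Xi(s),\qquad \tilde\Xi=1/\tilde A . \tag{13}
$$

*If $g$ takes a negative value, then $I=\int_0^\infty A\,ds$ is finite and*

$$
\kappa^2t_*D\to1/I. \tag{14}
$$

**Proof.** We first bound the solution, then show that every subsequential limit solves Eq. (10) and is nonzero, and then prove uniqueness. The diffusion constant is treated last.

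*Step 1: Preliminary estimates.* Since $V$ is decreasing and convex in $t$, (H1) extends to all times in the form

$$
V(k,t)-V_c(k)\le C\Delta(t),\qquad \|V(\cdot,t)-V_c\|\le C[\Delta(t)+\delta t/t_*]. \tag{15}
$$

For the second bound, compare with the secant through $t_*/2$ and $t_*$.

Consequently $|g(s)|\le C(s^{-a}+1+s)$, and the term $s^{-a}$ is absent if $a>1/3$. As $g$ is a limit of CM functions minus constants, $-g'$ is CM. Note also that $\delta^3t_*\ge c$, and that $\delta^3t_*\to\infty$ if $a<1/3$.

Let $y(t)=\delta+t^{-\bar a}$ and $\chi=\min(1,y^2)$. Then

$$
\Delta\chi\le C\begin{cases}\delta^3+t^{-3a},&a<1/3,\\ \delta^3+\delta t^{-2/3}+(1+t)^{-a-2/3},&a>1/3.\end{cases} \tag{16}
$$

In both cases $L[\Delta\chi](z)\le C(\delta+z^{\bar a})^3$ for $z\le1$.

Put $m(t)=\int_0^Qw(p,t)\,dp$ and $\mu(z)=z+\tilde m(z)$, so that $\mu\le C$ for $z\le1$. Boundedness of the kernel gives, for every $z$,

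$$
N\le C\mu,\qquad (1,R)\le C\mu^{3/2}. \tag{17}
$$

The reverse bounds hold for $1/t_*\le z\le1$. Indeed, Eq. (6) gives $N\ge z+cK_{t_*}\tilde w$, and the kernel of $K_{t_*}$ is at least $c$ wherever $\max(q,p)\ge Q/2$. Hence $N(q)\ge c\mu$ for $q\ge Q/2$. By Eq. (4), $\tilde w(p)\ge c\mu$ for $p\ge Q/2$. Inserting this once more yields, for all $q$,

$$
N\ge c\mu,\qquad (\ell,R)\ge c\mu^{3/2}\qquad(1/t_*\le z\le1). \tag{18}
$$

Finally, Eq. (4) can be written as

$$
(1-K_c)N=z-K_cR+L[(K_t-K_c)w]. \tag{19}
$$

Pairing with $\ell$ gives the exact identity

$$
(\ell,R)=z(\ell,1)+\tilde E(z),\qquad E(t)=(\ell,(K_t-K_c)w(\cdot,t)). \tag{20}
$$

*Step 2: Upper bound.* The number $X=\sup_{t\le t_*}m(t)/y(t)^2$ is finite. Since $m$ is bounded and decreasing, and $y(t_*)\le C\delta$, we have $m\le C(1+X)\chi$ at all times. The first bound in Eq. (15) then gives $E\le C(1+X)\Delta\chi$. Equations (16), (18) and (20) imply

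$$
\mu(z)^{3/2}\le C(1+X)(\delta+z^{\bar a})^3\qquad(1/t_*\le z\le1).
$$

By Eq. (6), $m(t)\le C\mu(1/t)\le C(1+X)^{2/3}y(t)^2$ for $1\le t\le t_*$. For $t\le1$ this bound is trivial. Thus $X\le C(1+X)^{2/3}$, and so $X\le C$.

Now use Eq. (17) and $w(p,t)\le CN(p,1/t)$. Uniformly in $p$,

$$
N(p,z)\le C\mu(z)\le C(\delta+z^{\bar a})^2\quad(z\le1),\qquad w(p,t)\le C\chi(t). \tag{21}
$$

*Step 3: Factorization.* The CM functions $m(t_*s)/\kappa^2$ are bounded by $C(1+s^{-2\bar a})$. Along a subsequence they converge, and we write the limit as $(1,\psi)A(s)$.

Fix $\omega>0$ and put $z=\omega/t_*$. By Eqs. (15)–(17) and (21), the right side of Eq. (19) is $O(\delta^3)$ in the supremum norm. The operator $1-K_c$ is boundedly invertible on the functions annihilated by $\ell$. Therefore

$$
N=(\ell,N)\psi+O(\delta^3).
$$

Since $\tilde m=(1,N)-(1,R)$, it follows that

$$
N(q,\omega/t_*)/\kappa^2\to\psi(q)\tilde A(\omega)\quad\text{uniformly in }q. \tag{22}
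$$

At fixed $q>0$ we have $R=O(\delta^4)$. Hence $\tilde w/\kappa^2$ has the same limit, which gives Eq. (11) along the subsequence.

*Step 4: The master equation.* Substitute $p=\kappa x$ in $(\ell,R)$. By Eq. (22) and dominated convergence,

$$
\frac{(\ell,R)}{\delta\kappa^2}\to\frac{2}{\pi}\int_0^\infty\frac{\tilde A^2\,dx}{x^2+\tilde A}=\tilde A^{3/2}.
$$

The right side of Eq. (20), divided by $\delta\kappa^2$, is

$$
\frac{\omega}{\delta\kappa^2t_*}\Big[(\ell,1)+\int_0^\infty e^{-\omega t/t_*}E(t)\,dt\Big].
$$

Split the integral at a fixed time $T$ and at $s_0t_*$, with $s_0<1$.

- For $t>s_0t_*$, (H2) and Eq. (11) give $E(t_*s)/(\delta\kappa^2)\to g(s)A(s)$, with a majorant from Eqs. (15) and (21). This part tends to $\omega\int_{s_0}^\infty e^{-\omega s}gA\,ds$.
- By Eq. (16), the part $T<t<s_0t_*$ is at most $Cs_0^{1-3a}$ in modulus if $a<1/3$. It is at most $C(s_0^{1/3}+T^{1/3-a})$ if $a>1/3$.
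- The remaining terms vanish in the limit if $a<1/3$. If $a>1/3$, continuous dependence on $V$ shows that on $[0,T]$ the function $E$ converges boundedly to the integrand in the definition of $Z$.

That integrand is $O((1+t)^{-a-2/3})$ by Eq. (16). It is nonnegative because $V_\infty$ decreases to $V_c$. Thus $0<Z<\infty$. Letting $s_0\to0$ and $T\to\infty$ gives Eq. (10).

*Step 5: The limit is not zero.* For $\zeta>0$ this follows from Eq. (10). Otherwise $g(0+)>0$ by (H4), so we can fix $\omega\ge1$ with $\tilde g(\omega)>0$.

Let $z=\omega/t_*$ and $K'=K[\tilde V(\cdot,z)]$. By (H2), Eq. (15) and Eq. (7), $K'$ has an eigenvalue $\Lambda'=1+\delta\tilde g(\omega)+o(\delta)$, with left eigenfunction $\ell'$ close to $\ell$. Chebyshev's inequality gives $N\ge K'(N-R)$. Pairing with $\ell'$, we find

$$
\Lambda'(\ell',R)\ge(\Lambda'-1)(\ell',N).
$$

By Eqs. (17) and (18) this says $C\mu^{3/2}\ge c\delta\mu$, that is, $\mu\ge c\delta^2$. Since $z=o(\delta^2)$, we conclude that $A\not\equiv0$.

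*Step 6: Uniqueness.* We adapt the usual scaling comparison for concave problems [16]. Every nonzero solution in the stated class satisfies $\tilde A^{3/2}\ge\zeta\omega+\tilde g\tilde A$, by Eq. (6). For large $\omega$ this gives the following bounds in the three cases of (H4).

- If $\zeta>0$, then $c\omega^{2/3}\le\tilde A\le C\omega^{2/3}$.
- If $\zeta=0$ and $0<g(0+)<\infty$, then $\tilde g\le\tilde A^{1/2}\le g(0+)$. The upper bound follows from $L[gA]\le g(0+)\tilde A$.
- In the remaining case, $c\omega^{2a}\le\tilde A\le C\omega^{2a}$.

So for two solutions the ratio $r=\tilde A_1/\tilde A_2$ is bounded at infinity, and $\tilde A_2$ is bounded away from zero there.

Because $-g'$ is CM, there are constants $g_0$ and $g_1\ge0$ and a positive measure $\nu$, with $\int_{\xi\le1}\xi\,d\nu<\infty$, such that

$$
g(s)=g_0-g_1s+\int\big(e^{-\xi s}-\mathbf 1_{\xi\le1}\big)\,\nu(d\xi).
$$

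Multiplication by $g$ thus acts on ordinary Laplace transforms as the operator

$$
\mathcal Gv(\omega)=g_0v(\omega)+g_1v'(\omega)+\int\big[v(\omega+\xi)-\mathbf 1_{\xi\le1}v(\omega)\big]\,\nu(d\xi). \tag{23}
$$

For $u_i=\tilde A_i/\omega$, Eq. (10) reads $\mathcal Gu_i+\zeta=\tilde A_i^{1/2}u_i$.

Suppose that $\theta=\sup_{\omega\ge\omega_1}r>1$ for some $\omega_1>0$. Then $v=\theta u_2-u_1$ is nonnegative on $[\omega_1,\infty)$, and

$$
\mathcal Gv=\tilde A_2^{1/2}u_2\,(\theta-r^{3/2})-(\theta-1)\zeta. \tag{24}
$$

If the supremum is attained, then at that point $v=0$ and $v'\ge0$. Equation (23) gives $\mathcal Gv\ge0$, whereas Eq. (24) is negative.

If it is not attained, there are $\omega_j\to\infty$ with $r(\omega_j)\to\theta$, so that $v(\omega_j)=o(u_2(\omega_j))$. The $u_i$ are Stieltjes functions, so they decrease and $|u_i'|\le u_i/\omega$. Hence $\sup_{\omega\ge\omega_j}|v'|\le2\theta u_2(\omega_j)/\omega_j$. Equation (23) now gives $\mathcal Gv(\omega_j)\ge-o(u_2(\omega_j))$. But Eq. (24) is at most $-cu_2(\omega_j)$, again a contradiction.

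Thus $r\le1$, and by symmetry $A_1=A_2$. All subsequences have the same limit, which proves Eqs. (11) and (22) for the full sequence. Equations (12) and (13) follow from Eqs. (4), (5) and (22), by the continuity theorem for Laplace transforms of monotone functions.

*Step 7: The diffusion constant.* We must exclude a contribution to Eq. (5) from times $t\gg t_*$. Choose $s_1\ge1$ with $g(s_1)<0$ and put $t_1=s_1t_*$. By Eq. (7), $K_{t_1}$ has an eigenvalue at most $1-c\delta$, with left eigenfunction $\ell_1$ close to $\ell$.

Let $J(t)=(\ell_1,(1-K_t)w(\cdot,t))$. For $t\ge t_1$ we have $K_t\le K_{t_1}$, and hence $J\ge c\delta m$. For $t\le t_1$ we have $|J|\le C\Delta\chi$, and hence $\int_0^{t_1}|J|\,dt\le C\delta^3t_*$. Pairing Eq. (4) with $\ell_1$ gives

$$
\int_0^\infty e^{-zt}J\,dt=(\ell_1,1)-(\ell_1,R)/z. \tag{25}
$$

Since $R\ge0$, the limit $z\to0$ bounds $\int_{t_1}^\infty m\,dt$ by $C\delta^2t_*$. Together with Eq. (21), this gives $\int_0^\infty m\,dt\le C\delta^2t_*$.

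Therefore $\mu\le Cz\delta^2t_*$. By Eq. (17), $(\ell_1,R)/z\le C\delta^3t_*(zt_*)^{1/2}$. Subtracting Eq. (25) from its limit at $z=0$ yields

$$
\int_0^\infty(1-e^{-zt})J\,dt\le C\delta^3t_*(zt_*)^{1/2}.
$$

Take $z=1/(St_*)$ with $S\ge s_1$. The range $t\le t_1$ contributes at most $C\delta^3t_*/S$ in modulus. Hence

$$
\int_{St_*}^\infty m\,dt\le C\delta^2t_*S^{-1/2}.
$$

Now $M(0,t)\le Cm(t)$. Moreover $M(0,t_*s)/\kappa^2\to A(s)$ by Eq. (11) and $K_c\psi=\psi$, with majorant $C(1+s^{-2\bar a})$. The tail bound lets us integrate this limit over all $s$. Since $\kappa^2t_*\to\infty$, Eq. (14) follows from Eq. (5). ∎

We now apply the theorem to the host of Eq. (8). Define the crossover scales

$$
(\delta_\times,t_\times)=\begin{cases}(c_\sigma,\ t_\sigma),&a<1/3,\\ \big(\tau^{-b/(1+3b)},\ \tau^{3b/(1+3b)}\big),&a>1/3.\end{cases}
$$

In both cases $\delta_\times$, $t_\times^{-\bar a}$ and $(t_\times/\tau)^b$ are of the same order. For $a>1/3$ one has $t_\times/t_\sigma\to\infty$.

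**Corollary.** *Let $\epsilon,\sigma\to0$ in Eq. (8). Then Eqs. (11)–(14) hold with the following entries, where $\eta$ is any real number.*

| Limit of $\epsilon/\delta_\times$ | Host | $\delta$ | $t_*$ | $g(s)$ | $\zeta$ | $D\propto$ |
|---|---|---|---|---|---|---|
| $+\infty$ | $a\ne1/3$ | $\epsilon$ | $\tau\epsilon^{1/b}$ | $1-s^b$ | $0$ | $\tau^{-1}\epsilon^{-2-1/b}$ |
| $\eta$ | $a<1/3$ | $\delta_\times$ | $t_\times$ | $\eta+g_-(s)$ | $0$ | $\tau^{-b(1-2a)/(a+b)}$ |
| $\eta$ | $a>1/3$ | $\delta_\times$ | $t_\times$ | $\eta-s^b$ | $>0$ | $\tau^{-b/(1+3b)}$ |
| $-\infty$ | $a<1/3$ | $-\epsilon$ | $t_0(-\epsilon)^{-1/a}$ | $s^{-a}-1$ | $0$ | $(-\epsilon)^{1/a-2}$ |
| $-\infty$ | $a>1/3$ | $-\epsilon$ | $(-\epsilon)^{-3}$ | $-1$ | $>0$ | $-\epsilon$ |

**Proof.** In each row, $|\epsilon|$, $t_*^{-\bar a}$ and $(t_*/\tau)^b$ are $O(\delta)$. Since $|G|\le C[t^{-a}+(t/\tau)^b]$, (H1) holds, and the remainder in Eq. (8) is $o(\delta)$ at $t=t_*s$. So $g(s)=\lim[\epsilon+G(t_*s)]/\delta$.

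In rows one and three, $t_*/t_\sigma\to\infty$, and $G$ reduces to $-(t/\tau)^b$. Row two is immediate from Eq. (9). In row four, $t_*/t_\sigma\to0$, and $G$ reduces to $(t_0/t)^a$. In row five, both terms in the bound on $G$ are $o(\delta)$.

Finally, $\delta^3t_*=1$ in rows three and five, and $\delta^3t_*\to\infty$ otherwise. This gives (H3) and (H4). Every listed $g$ takes negative values. ∎

Every approach to the point $\epsilon=\sigma=0$ from the liquid has a subsequence in one of these rows, so the list is complete. The prefactor of $D$ is fixed by Eq. (14).

With the exponents of sodium disilicate, the second row gives $D\propto\tau^{-0.28}$. In the fourth row $D$ stays finite at $T_c$, and it vanishes like $|\epsilon|^{1.6}$ instead of linearly as the threshold is approached.

The origin of the change at $a=1/3$ is seen at the point $\epsilon=\sigma=0$ itself, where $V=V_c+H(t_0/t)^a+o(t^{-a})$. For $a<1/3$, take any $t_*\to\infty$ and $\delta=(t_0/t_*)^a$. Then $g=s^{-a}$, and substitution shows that Eq. (10) is solved by

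$$
A(s)=\frac{\Gamma(1-3a)^2}{\Gamma(1-2a)^3}\,s^{-2a}. \tag{26}
$$

The ion thus decays with twice the critical exponent of the host, and $\langle r^2\rangle\propto t^{2a}$.

For $a>1/3$, take $\delta=t_*^{-1/3}$. Then $g=0$ and $\tilde A=(\zeta\omega)^{2/3}$, so $\langle r^2\rangle\propto t^{2/3}$. Here the critical decay of the host only changes the prefactor, through $Z$.

A frozen matrix, $V=(1+\epsilon)V_c$, satisfies the hypotheses with any $a>1/3$, $\delta=|\epsilon|$ and $t_*=|\epsilon|^{-3}$. Equation (10) then becomes $\tilde A^{3/2}=\zeta\omega\pm\tilde A$, which is the scaling equation of Ref. [12].

The first row of the table is the one closest to the observations of Ref. [2]. The ion is trapped on the plateau of the host. It is released once the von Schweidler decay has used up the excess coupling $\epsilon$. Since $t_*/\tau=\epsilon^{1/b}\to0$, all coherent functions obeying the factorization law, including the ion's own, are still at their plateaus when this happens.

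Equation (11) says that the whole final decay has the same shape at every fixed $q$. That shape is universal, since Eq. (10) now contains only $b$. Its initial part can be computed.

**Proposition.** *Let $g=1-s^b$, $\zeta=0$, and $\lambda=\Gamma(1+b)^2/\Gamma(1+2b)$. Then, as $s\to0$,*

$$
A(s)=1-2s^b+(4-3\lambda)s^{2b}+O(s^{3b})=\exp\!\big[-2s^b-(3\lambda-2)s^{2b}+O(s^{3b})\big]. \tag{27}
$$

**Proof.** By Step 6, $\tilde A\to1$ at infinity. Hence $A(s)=\int e^{-\xi s}\pi(d\xi)$ with a probability measure $\pi$, and $A$ is bounded and analytic for $\mathrm{Re}\,s>0$. Its transform $\tilde A=\int\omega(\omega+\xi)^{-1}\pi(d\xi)$ is analytic in the plane cut along $(-\infty,0]$ and takes no value on that cut. It tends to one at infinity in closed subsectors.

Rotating the path of integration continues $P=L[s^bA]$ to the same domain, with $P=O(|\omega|^{-b})$ in closed subsectors. Equation (10) reads $\tilde A-\tilde A^{3/2}=P$. Inversion near $\tilde A=1$ gives

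$$
\tilde A=1-2P-3P^2+O(P^3).
$$

A remainder $O(|s|^\alpha)$ in all closed subsectors of the right half plane corresponds to a remainder $O(|\omega|^{-\alpha})$ in all closed subsectors of the cut plane. One direction follows by rotating the path, and the other from Hankel's inversion contour.

Applying this repeatedly, we obtain in turn

$$
A=1+O(s^b),\qquad P=\Gamma(1+b)\omega^{-b}+O(\omega^{-2b}),\qquad A=1-2s^b+O(s^{2b}),
$$

and then

$$
P=\Gamma(1+b)\omega^{-b}-2\Gamma(1+2b)\omega^{-2b}+O(\omega^{-3b}).
$$

One more inversion gives Eq. (27). ∎

As a check, for $b=1$ Eq. (10) is a Bernoulli equation for $u=\tilde A/\omega$. Its admissible solution is

$$
u^{-1/2}=\tfrac12\int_0^\infty e^{-\xi/2}(\omega+\xi)^{1/2}\,d\xi .
$$

This gives $I=2/\pi$ and $\tilde A=1-2/\omega+5/\omega^2+\dots$, in agreement with Eq. (27).

The decay therefore starts as a Kohlrausch law with exponent $b$, without any limit $q\to\infty$. For $b=0.47$ one has $\lambda\approx0.80$. At $2s^b=1$, where the Kohlrausch factor has fallen to $1/e$, the second term in the exponent of Eq. (27) is about one tenth of the first.

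Only for $q$ of order $\kappa$ does the shape depend on $q$. There Eq. (12) gives the non-Gaussian plateau $\Phi(x,0+)=1/(1+x^2)$. Since $\tilde A\sim I\omega$ for $\omega\to0$, it also gives $\Phi(x,s/x^2)\to e^{-s/I}$ for $x\to0$. The relaxation thus crosses over from an exponential at small $q$ to a stretched decay of fixed shape at larger $q$. A change of shape at small $q$, followed by saturation, is the pattern found for sodium [2,3].

## IV. Summary

We have determined the asymptotic dynamics of a tagged ion in MCT near the point where its localization threshold meets the glass transition of the host. For every approach from the liquid, the incoherent function, the mean squared displacement and the diffusion constant follow from the unique solution of Eq. (10).

On the localized side, this turns the suggestion of Horbach and Kob into a theorem. The ion escapes within the von Schweidler window, and its relaxation has a shape that is independent of $q$ and determined by $b$ alone. At the threshold we obtained fractional relations between $D$ and $\tau$. For $a<1/3$, the frozen-matrix exponents of the mean squared displacement and of $D$ no longer apply at $T_c$.

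These are statements about the overdamped equations (1) and (2). The behavior of the host, Eq. (8), is assumed and is not derived from the collective equations. We have not treated $a=1/3$. The exponents depend on retaining small wave numbers, where the accuracy of the MCT vertex has been questioned [10,12], and a fixed grid will cut off the asymptotic regime.

We have also not determined how close sodium disilicate is to the threshold. Its ions move by activated hops [2,17], which these equations omit. Furthermore, Ref. [2] finds the coherent sodium plateau below the incoherent one, whereas at fixed $q$ our incoherent plateau is $O(\epsilon^2)$. The comparison with that system is therefore qualitative. A direct test would be a simulation in which the size of the mobile species is tuned through the threshold at several temperatures close to $T_c$.
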